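\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\begin{document}

\begin{flushleft}\Large\textbf{Redshift parametrizations of dark energy and optimal bounds on their parameters: Galileon gravity with arbitrary couplings}\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A flat FRW universe containing dark matter and dark energy is studied in cubic Galileon gravity with arbitrary coupling functions. The Linear, CPL, JBP and Logarithmic parametrizations of the equation of state are considered. We first prove that the power-law model used earlier to constrain their parameters $(\omega_0,\omega_1)$ has no solution with $\omega_1\neq0$. We then remove every ansatz. A background can be realized without ghost or gradient instabilities, and with a scalar force below a prescribed limit, if and only if one explicit quadratic form is positive. This determines the allowed $(\omega_0,\omega_1)$ exactly. For a separate dark energy fluid it gives finite bounds in all four models, including the Logarithmic one, which had been left open. We also determine the weakest gravitational coupling compatible with a given background, and bound the least possible growth of structure from both sides. The results are applied to the CPL history favoured by DESI, with constant Planck mass and non-negative initial braiding. Every stable model then makes gravity at least $2.7\%$ stronger at some epoch, while $4\%$ suffices, and raises the small-scale linear matter power by at least $1.7\%$.
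\end{abstract}

{\it Pacs. No.: 98.80.-k, 95.36.+x, 04.50.Kd}

\section{Introduction}

The accelerated expansion of the universe \cite{SN} is commonly attributed to dark energy (DE), whose equation of state (EoS) $\omega(z)$ is described by two parameters $(\omega_0,\omega_1)$. The DESI measurements, combined with CMB and supernova data, favour a history in which $\omega$ was below $-1$ in the past \cite{DESI}. A canonical scalar field in Einstein gravity cannot produce such a phantom phase.

Modified gravity offers another route. Galileon theories \cite{Nicolis,Silva,KGB} contain the interaction $\Box\phi(\nabla\phi)^2$, have second order field equations and admit stable phantom phases. Rudra, Ranjit and Kundu \cite{RRK} constrained four parametrizations of a DE fluid in this setting. They took power laws for the field and its coupling, fixed five Galileon constants by hand and fitted the first Friedmann equation to data. They obtained closed contours for three models and left finite bounds for the Logarithmic model as an open problem. They also noted that fixing the constants limits the generality of their bounds.

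Recent studies construct or fit particular Galileon Lagrangians with phantom crossing \cite{Naidoo,Hallam,Calderon}. Cataneo and Koyama \cite{CK} generated more than $250\,000$ minimally coupled models on CPL backgrounds and selected six viable ones, in which gravity is $2$--$12\%$ stronger than Newtonian. Such searches cannot show how small the effect may be made. The general statement available is that the scalar force is attractive \cite{PS,PT}. Bounds independent of the Lagrangian are known in two neighbouring settings. Sapone and Arratia \cite{SA} found the least coupling between a canonical field and dark matter that imitates a phantom phase. Moghtaderi et al.\ \cite{Mog} bounded the CPL parameters using the smeared null energy condition \cite{FK}, a conjecture with an unknown constant. Our inequality resembles that condition in form, but it is a theorem and its coefficient is measurable.

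Our aim is to find exactly which backgrounds Galileon gravity allows when no coupling is fixed. We start from the gradient stability condition. It was integrated in the no-go theorems for non-singular cosmologies \cite{nogo}, and it was used as a differential equation for the braiding in \cite{KLT,DL}. The new step is to eliminate the braiding in favour of the observable gravitational coupling. To our knowledge, the resulting criterion and the optimal bounds have not appeared before.

Section 2 contains the basic equations and section 3 the parametrizations. The power-law model is treated in section 4. The two main theorems are proved in section 5. They are applied to a separate DE fluid in section 6 and to the DESI expansion history in section 7. Section 8 contains a discussion.

\section{Basic equations of Galileon gravity}

We set $8\pi G_N=1$ and $X=-\frac12(\nabla\phi)^2$, and consider the action
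\begin{equation}\label{action}
\int d^4x\sqrt{-g}\left[\tfrac12F(\phi)R+K(\phi,X)-G(\phi,X)\Box\phi+{\cal L}_m\right].
\end{equation}
This is the Horndeski class with luminal gravitational waves. The theory of \cite{Silva,RRK} is the special case
\begin{equation}\label{BD}
F=2\phi,\qquad K=2wX/\phi,\qquad G=2f(\phi)X .
\end{equation}
For the flat FRW metric the field equations are
\begin{align}
3FH^2+3H\dot F&=\rho+2XK_X-K+6H\dot\phi XG_X-2XG_\phi,\label{F1}\\
-F(3H^2+2\dot H)-\ddot F-2H\dot F&=p+K-2X(G_\phi+\ddot\phi\,G_X).\label{F2}
\end{align}
Here $\rho$ and $p$ are the totals for the separately conserved fluids, namely matter with $\rho_m=\rho_{m0}a^{-3}>0$ and possibly a DE fluid. When $\dot\phi\ne0$, the scalar equation follows from these by the Bianchi identity.

A prime denotes $d/dN$ with $N=\ln a$, and $h=H'/H$. We work on a finite interval ${\cal I}=[N_1,0]$, on which the background is smooth with $H>0$ and $F>0$. Linear perturbations are governed by \cite{BS}
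\begin{align}
\alpha_M&=F'/F,\qquad FH\alpha_B=2\dot\phi XG_X-\dot F,\label{aB}\\
FH^2\alpha_K&=2X(K_X+2XK_{XX}-2G_\phi-2XG_{\phi X})\nonumber\\
&\quad+12\dot\phi XH(G_X+XG_{XX}).\label{aK}
\end{align}
With $D=\alpha_K+\frac32\alpha_B^2$, the scalar sound speed obeys
\begin{equation}\label{cs}
2{\cal C}\equiv Dc_s^2=(2-\alpha_B)\left(\tfrac12\alpha_B+\alpha_M-h\right)+\alpha_B'-\frac{\rho+p}{FH^2}.
\end{equation}
We call a solution \emph{stable} if $D>0$ and ${\cal C}>0$ on ${\cal I}$. These are the conditions for the absence of ghost and gradient instabilities \cite{BS}.

In the small-scale quasi-static limit of linear theory, matter clusters with Newton's constant multiplied by \cite{PS}
\begin{equation}
\mu=\frac1F\left(1+\frac{\beta^2}{\cal C}\right),\qquad \beta=\alpha_M+\tfrac12\alpha_B .
\end{equation}
The fraction of the total force carried by the scalar is therefore
\begin{equation}\label{eps}
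\epsilon=1-\frac1{F\mu}=\frac{\beta^2}{{\cal C}+\beta^2}\in[0,1).
\end{equation}

\section{Parametrizations of the EoS parameter}

All four models have the form $\omega=\omega_0+\omega_1g(z)$. Energy conservation gives
\begin{equation}\label{rho}
\rho_{de}=\rho_{de0}(1+z)^{3(1+\omega_0)}e^{3\omega_1\Gamma},\qquad \Gamma=\int_0^z\frac{g(s)}{1+s}\,ds .
\end{equation}

\subsection{Linear parametrization}
For this model \cite{Cooray}, $g=z$ and $\Gamma=e^{-N}-1+N$.

\subsection{Chevallier-Polarski-Linder (CPL) parametrization}
For this model \cite{CPL}, $g=z/(1+z)$ and $\Gamma=e^{N}-1-N$.

\subsection{Jassal-Bagla-Padmanabhan (JBP) parametrization}
For this model \cite{JBP}, $g=z/(1+z)^2$ and $\Gamma=\frac12(1-e^N)^2$.

\subsection{Logarithmic parametrization}
For this model \cite{Efs}, $g=\ln(1+z)$ and $\Gamma=\frac12N^2$. The density used in \cite{RRK} is instead proportional to $(1+z)^{3(1+\omega_0+\omega_1)}$. It depends only on $\omega_0+\omega_1$, which explains the parallel contours found there.

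\section{Basic calculations with a power-law Galileon field}

The fits of \cite{RRK} use eqn.~(\ref{F1}) without eqn.~(\ref{F2}). When both are imposed, $\omega_1$ is fixed.

\begin{proposition}
In the theory (\ref{BD}) let $f=f_0\phi^n$ and $\phi=\phi_0a^m$, with $f_0,\phi_0,m>0$. Let $\rho_{de0}>0$. If eqns.~(\ref{F1}) and (\ref{F2}) hold on an interval for one of the four parametrizations, then $\omega_1=0$.
\end{proposition}

\begin{proof}
Put $x=f_0m^3\phi^{n+2}H^2$. The two equations become
\begin{align*}
\frac{\rho}{2\phi H^2}&=3+3m-\tfrac12wm^2-\left(3-\tfrac12nm\right)x,\\
\frac{p}{2\phi H^2}&=-3-2m-m^2-\tfrac12wm^2+\tfrac12(n+2)mx+(x-2-m)h .
\end{align*}
Since $x'=[(n+2)m+2h]x$, the conservation law $\rho'+3(\rho+p)=0$ reads
\begin{multline*}
\left[m(3-wm)-(9-2nm)x\right]h\\
=\left[9+6m-\tfrac12n(n+3)m^2\right]x-m\left(6-3wm-\tfrac12wm^2\right).
\end{multline*}
If the bracket on the left is the zero polynomial in $x$, then $wm=3$. The constant term on the right is then $3m(1+m/2)\neq0$, so $x$ is constant. Hence either $x$ is constant, or $h$ is a rational function of $x$ on a subinterval.

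Let $k=m(n+1)$, so that $a^k\phi H^2\propto x$. In the first case $a^k\rho$ is constant. In the second, $a^k\rho$ and $a^kp$ are both rational in $x$. In either case there is a non-zero polynomial $\Pi$, of degree $d$ say, with $\Pi(a^k\rho,a^kp)=0$ on an interval. By eqn.~(\ref{rho}) both arguments are entire functions of $N$, so the relation holds for all complex $N$.

Suppose $\omega_1\neq0$. The leading terms of $\Gamma$ in the four models are $e^{-N}$, $e^N$, $\frac12e^{2N}$ and $\frac12N^2$. Choose a half-line in the complex $N$ plane on which $\omega_1$ times this term is real and tends to $+\infty$. Along it $|\omega|\to\infty$ at most exponentially in $|N|$, while $|\rho_{de}|$ grows faster than any exponential. Dividing the relation by $(a^k\rho_{de})^d$ gives $\Pi_d(1,\omega)\to0$, where $\Pi_d$ is the homogeneous part of degree $d$. This is impossible, because $\Pi_d(1,\omega)$ is a non-zero polynomial in $\omega$.
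\end{proof}

Every best fit listed in \cite{RRK} has $\omega_1\neq0$, so none of them solves the field equations. We therefore abandon the ansatz and leave $F$, $K$, $G$ and $\phi(t)$ arbitrary.

\section{Mechanism of the analysis}

By a \emph{background} we mean the functions $H$ and $F$ on ${\cal I}$ together with the conserved fluids. Define
\begin{equation}
P=aFH,\qquad S=\frac{\rho+p}{2FH^2}+(1+\alpha_M)h+\alpha_M',
\end{equation}
and, for a bounded function $e\ge0$,
\begin{equation}\label{Q}
Q_e[\psi]=\int_{\cal I}P\left(e\,\psi'^2-S\psi^2\right)dN .
\end{equation}
Neither $K$ nor $G$ appears here. We treat two classes of solutions together, each with its own Lipschitz test functions:
\begin{itemize}
\item[(a)] all stable solutions, with $\psi(N_1)=\psi(0)=0$;
\item[(b)] stable solutions with $\beta(N_1)\ge0$, with only $\psi(0)=0$ required.
\end{itemize}
Class (b) contains the models with no initial scalar force. It also contains the stable solutions of (\ref{BD}) with $f>0$ and $\dot\phi>0$, for which $\beta=\frac12\alpha_M(1+f\dot\phi^2)$. We call $Q_e$ \emph{positive} if $Q_e[\psi]>0$ for every non-zero test function of the class considered.

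\subsection{Analysis with the gravitational coupling}

Substituting $\alpha_B=2(\beta-\alpha_M)$ in eqn.~(\ref{cs}) gives
\begin{equation}\label{ric}
{\cal C}+\beta^2=\frac{(P\beta)'}{P}-S .
\end{equation}
The following lemma constructs stable models. Its first step is Jacobi's classical argument \cite{Hartman}, and its last step is the standard reconstruction of a Lagrangian \cite{KLT,GPV}.

\begin{lemma}
Let $e$ be measurable, with values in a compact subset of $(0,1]$, and let $Q_e$ be positive. Let $\tilde e:{\cal I}\to(0,1]$ be smooth, with $1/\tilde e$ sufficiently close to $1/e$ in $L^1$. Then some action (\ref{action}) has a solution in the given class, on the given background, with $\epsilon<\tilde e$ and $c_s=1$.
\end{lemma}

\begin{proof}
Consider the linear system
\[
u'=\frac{j}{Pe},\qquad j'=-PSu .
\]
Start at $N_1$ with $(u,j)=(0,1)$ in case (a) and $(u,j)=(1,0)$ in case (b). Suppose $u(N_*)=0$ for some $N_*\in(N_1,0]$. Then $u$, continued by zero beyond $N_*$, is a non-zero test function with $Q_e=[uj]_{N_1}^{N_*}=0$. This contradicts positivity, so $u>0$ on $(N_1,0]$. In case (a) add the solution with $(u,j)=(0,-1)$ at $N=0$, which is positive on $[N_1,0)$ for the same reason. In both cases we now have $u>0$ on all of ${\cal I}$.

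Replace $e$ by $\tilde e$ and $S$ by $S+\lambda$, with a small constant $\lambda>0$, and keep the data at $N_1$. By Gronwall's inequality the solution depends continuously on the coefficients in $L^1$, so $u$ stays positive. Put $\beta=-j/(Pu)$. This function is smooth, vanishes at $N_1$ in case (b), and satisfies
\[
(P\beta)'/P=S+\lambda+\beta^2/\tilde e .
\]
Eqn.~(\ref{ric}) gives ${\cal C}+\beta^2=\lambda+\beta^2/\tilde e$. Hence ${\cal C}\ge\lambda$ and $\epsilon<\tilde e$.

To find the action, take $\phi=t$, which fixes $F(\phi)$, and set
\[
G=\gamma(\phi)(2X-1),\qquad K=k_0(\phi)+k_1(\phi)(2X-1)+k_2(\phi)(2X-1)^2 .
\]
On the background $2X=1$. Eqn.~(\ref{aB}) reads $FH\alpha_B=2\gamma-\dot F$, and we choose $\gamma$ so that $\alpha_B=2(\beta-\alpha_M)$. The right side of eqn.~(\ref{F2}) is $p+k_0$, which fixes $k_0$. The right side of eqn.~(\ref{F1}) is $\rho+2k_1-k_0+6H\gamma$, which fixes $k_1$. Finally $FH^2\alpha_K=2k_1+8k_2-2\dot\gamma+12H\gamma$, and we choose $k_2$ so that $D=2{\cal C}$.
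\end{proof}

\begin{theorem}
Fix a background and one of the classes (a), (b).
\begin{itemize}
\item[(i)] Every solution in the class satisfies $Q_\epsilon[\psi]\ge0$ for all test functions.
\item[(ii)] Let $\bar\epsilon:{\cal I}\to(0,1]$ be smooth. Some action (\ref{action}) has a solution in the class with $\epsilon<\bar\epsilon$ on ${\cal I}$ if and only if $Q_{\bar\epsilon}$ is positive.
\end{itemize}
\end{theorem}

\begin{proof}
Eliminate $S$ from eqn.~(\ref{Q}) with eqn.~(\ref{ric}), integrate by parts and use eqn.~(\ref{eps}). The result is
\begin{equation}
Q_\epsilon[\psi]=\int_{\cal I}P\,\frac{\left[\beta\psi'+({\cal C}+\beta^2)\psi\right]^2}{{\cal C}+\beta^2}\,dN+P\beta\psi^2\Big|_{N_1}.
\end{equation}
Both terms are non-negative, which proves (i). If $\epsilon<\bar\epsilon$, then $Q_{\bar\epsilon}[\psi]>Q_\epsilon[\psi]\ge0$ for every non-zero test function. The converse is Lemma 1 with $e=\tilde e=\bar\epsilon$.
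\end{proof}

Although $S$ contains derivatives of $F$, a useful bound survives when only the values of $F$ are known.

\begin{corollary}
Let $\sigma=(\rho+p)/H^2\ge0$, and let $\theta$ be smooth and vanish at both ends of ${\cal I}$. Every stable solution satisfies
\begin{align}
\int_{\cal I}\frac{aH\sigma\theta^2}{2F^2}\,dN&\le\int_{\cal I}\frac{aH}{F}(\theta'+\theta)^2dN,\label{c1}\\
\int_{\cal I}aH\left(h+\frac\sigma2\right)\theta^2dN&\le\int_{\cal I}aH\left[(\mu-1)\theta'^2+\left(\frac1F-1\right){\cal K}\right]dN,\label{c2}
\end{align}
where ${\cal K}=\theta'^2+2\theta\theta''+2(2+h)\theta\theta'+(1-\sigma)\theta^2$.
\end{corollary}

\begin{proof}
Take $\psi=\theta/F$. Since $P'/P=1+\alpha_M+h$, integration by parts gives
\[
\int P\left\{\psi'^2-[(1+\alpha_M)h+\alpha_M']\psi^2\right\}dN=\int P\left[\psi'+(1+\alpha_M)\psi\right]^2dN .
\]
With $P(1-\epsilon)=aH/\mu$, Theorem 1(i) becomes
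\[
0\le\int aH\left[\frac{(\theta'+\theta)^2}{F}-\frac{\psi'^2}{\mu}-\frac{\sigma\theta^2}{2F^2}\right]dN .
\]
Dropping the middle term gives (\ref{c1}). For (\ref{c2}), use $-\psi'^2/\mu\le\mu\theta'^2-2\psi'\theta'$ and $F^{-2}\ge2F^{-1}-1$. Then insert
\[
-\int aH\theta'\psi'\,dN=\int\frac{(aH\theta')'\theta}{F}\,dN,\qquad
\int aH(2\theta\theta'+\theta^2)\,dN=-\int aHh\theta^2dN
\]
and collect terms.
\end{proof}

The inequality $h+\sigma/2>0$ says that the Galileon sector, viewed as a fluid in Einstein gravity, violates the null energy condition. If this occurs anywhere, (\ref{c2}) gives an explicit positive lower bound on the larger of $\max(\mu-1)$ and $\max|F^{-1}-1|$. Rapid small oscillations of $F$ cannot evade it.

\subsection{Analysis with the growth of structure}

Surveys measure the accumulated growth more directly than $\mu(z)$. We therefore ask whether a suitably timed force could leave the growth almost unchanged. On small linear scales, where a DE fluid is taken to be smooth, the matter contrast obeys
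\begin{equation}\label{growth}
\delta''+(2+h)\delta'=\frac{\mu\rho_m}{2H^2}\,\delta .
\end{equation}
Fix initial data $\delta>0$ and $\delta'\ge0$ at $N_1$. Let $\delta_0$ be the solution with no scalar force, that is, with $\mu=1/F$. Put ${\cal R}=\delta/\delta_0$ and
\[
q=\frac{\rho_m}{2FH^2},\qquad T=a^2H\delta_0^2,\qquad W(N)=qT\int_N^0\frac{d\tilde N}{T(\tilde N)} .
\]
With $s_+=\max(s,0)$, define
\begin{equation}\label{J}
J_*=\sup_\psi\Phi[\psi],\qquad \Phi[\psi]=\int_{\cal I}\left[PS\psi^2-\left(\sqrt P\,|\psi'|-\sqrt W\right)_+^2\right]dN,
\end{equation}
where $\psi$ runs over the test functions. This number does not depend on $K$ or $G$.

\begin{theorem}
Suppose the class contains a solution with the given background. Then the infimum over all such solutions, for all actions (\ref{action}), satisfies
\begin{equation}
1+J_*\le\inf{\cal R}(0)\le\exp J_* .
\end{equation}
\end{theorem}

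\begin{proof}
\emph{Step 1: reduction to an integral.} Let $\nu=\epsilon/(1-\epsilon)$ and $J[e]=\int We/(1-e)\,dN$. Eqn.~(\ref{growth}) gives $(T{\cal R}')'=Tq\nu{\cal R}$, with ${\cal R}=1$ and ${\cal R}'=0$ at $N_1$. Hence ${\cal R}\ge1$, and
\[
(T{\cal R}')'\ge Tq\nu,\qquad \left(T(\ln{\cal R})'\right)'=Tq\nu-T({\cal R}'/{\cal R})^2\le Tq\nu .
\]
Integrating twice gives $1+J[\epsilon]\le{\cal R}(0)\le\exp J[\epsilon]$. It remains to prove $\inf J[\epsilon]=J_*$.

\emph{Step 2: lower bound.} Let $E$ be the convex set of measurable $e$ with $0\le e<1$ almost everywhere and $J[e]<\infty$. Put $L(e,\psi)=J[e]-Q_e[\psi]$, which is convex in $e$. For $W>0$ and $s\ge0$,
\[
\min_{0\le e<1}\left(\frac{We}{1-e}-es^2\right)=-\left(s-\sqrt W\right)_+^2 .
\]
Thus $\min_{e\in E}L(e,\psi)=\Phi[\psi]$. Theorem 1(i) gives $J[\epsilon]\ge L(\epsilon,\psi)\ge\Phi[\psi]$. So $J[\epsilon]\ge J_*$, and in particular $J_*$ is finite.

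\emph{Step 3: a measurable minimizer.} We use the minimax argument of Fan \cite{Fan}. For a test function $\psi$ and $\eta>0$, the set $\{e\in E:L(e,\psi)\le J_*+\eta\}$ is convex and bounded in $L^2$, and closed by Fatou's lemma. It is therefore weakly compact.

Suppose finitely many of these sets, belonging to $\psi_1,\dots,\psi_k$, have no common point, and let $\eta$ be the smallest value occurring. The vectors $t\in\mathbb R^k$ such that, for some $e\in E$, $t_i\ge L(e,\psi_i)$ for all $i$ form a convex set. It misses the orthant $\{t_i<J_*+\eta\}$. Separating the two sets gives weights $c_i\ge0$ with $\sum c_i=1$ and
\[
\sum c_iL(e,\psi_i)\ge J_*+\eta\qquad\text{for all }e\in E .
\]
The function $\psi=(\sum c_i\psi_i^2)^{1/2}$ is a test function, and $\psi'^2\le\sum c_i\psi_i'^2$ almost everywhere by the Cauchy-Schwarz inequality. Hence $L(e,\psi)\ge J_*+\eta$ for all $e$. This contradicts $\Phi[\psi]\le J_*$.

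By compactness there is $e_0\in E$ with $L(e_0,\psi)\le J_*$ for every $\psi$. Taking $\psi=0$ gives $J[e_0]\le J_*$. Multiplying $\psi$ by large constants gives $Q_{e_0}[\psi]\ge0$.

\emph{Step 4: approximation by stable models.} Choose a constant $e_1<1$ above the maximum of $\epsilon$ for one solution in the class. Then $Q_{e_1}$ is positive. For $0<\tau<1$, the function $e_\tau=(1-\tau)e_0+\tau e_1$ takes values in a compact subset of $(0,1)$, and $Q_{e_\tau}$ is positive. By convexity, $J[e_\tau]\le(1-\tau)J_*+\tau J[e_1]$. Mollifying $e_\tau$ gives smooth functions $\tilde e$ with $1/\tilde e\to1/e_\tau$ in $L^1$ and $J[\tilde e]\to J[e_\tau]$. Lemma 1 supplies stable solutions with $J[\epsilon]\le J[\tilde e]$. Letting $\tau\to0$ completes the proof.
\end{proof}

If $S>0$ somewhere, a small $\psi$ supported there shows that $J_*>0$. For $J_*$ near $10^{-2}$, the two bounds in Theorem 2 differ by less than $10^{-4}$.

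\section{Analysis with a separate dark energy fluid}

Here, as in \cite{RRK}, $\omega(z)$ describes a fluid present in addition to the Galileon. We require $\omega\ge-1$ on ${\cal I}$, since otherwise the fluid itself is unstable \cite{Dub}. For given $H$, $F$ and $\bar\epsilon$, Theorem 1(ii) describes the allowed $(\omega_0,\omega_1)$ exactly. The region always lies in a triangle.

\begin{corollary}
Let $\rho_{de0}>0$, $H\le H_+$ and $0<F_-\le F\le F_+$ on ${\cal I}$, and let $g_m=\max_{\cal I}g$. For each parametrization there are constants $\ell<\infty$ and $\bar g\in(0,g_m)$, depending only on these data, such that every stable solution with $\omega\ge-1$ obeys
\begin{equation}\label{tri}
0\le1+\omega_0\le\frac{\ell g_m}{g_m-\bar g},\qquad -\frac{\ell}{g_m-\bar g}\le\omega_1\le\frac{\ell}{\bar g}.
\end{equation}
\end{corollary}

\begin{proof}
From $\omega\ge-1$ we have $\rho_{de}\ge\rho_{de0}$. For any fixed $\theta\not\equiv0$, (\ref{c1}) then gives
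\[
\rho_{de0}\int\frac{a\theta^2}{2H_+F_+^2}(1+\omega_0+\omega_1g)\,dN\le\int\frac{aH_+}{F_-}(\theta'+\theta)^2dN .
\]
This has the form $1+\omega_0+\bar g\omega_1\le\ell$, with $\bar g$ a weighted mean of $g$. The condition $\omega\ge-1$ also gives $1+\omega_0\ge0$ and $1+\omega_0+g_m\omega_1\ge0$. These three inequalities imply (\ref{tri}).
\end{proof}

For explicit numbers we take $0\le z\le3$ and the values $\Omega_{m0}=0.28$, $\Omega_{de0}=0.72$ of \cite{RRK}. We let $H$ be the corresponding $\Lambda$CDM history and $F=a^m$ with $m\ge0$. The functions $K$ and $G$ are arbitrary, the solution is in class (b), and $\epsilon\le\bar\epsilon$ for a constant $\bar\epsilon\le1$. Put $y=\sqrt a$ and $r=\frac{18}{7}y^6$. Then $aH\propto\sqrt{1+r}/y$ and $h=-3/[2(1+r)]$. Using $F\le1$ and $\rho_{de}\ge\rho_{de0}$, Theorem 1(i) gives
\begin{equation}
6\int_{1/2}^1\frac{[r(1+\omega)-m]\psi^2}{y^2\sqrt{1+r}}\,dy\le\bar\epsilon\int_{1/2}^1\sqrt{1+r}\,\psi_y^2\,dy .
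\end{equation}

Choose $\psi=1-y^6$. By the Cauchy-Schwarz inequality on $[0,1]$, the integral on the right is at most $\frac{36}{11}\sqrt{317/119}<5.342$. The term in $m$ has modulus at most $6m\int_{1/2}^1y^{-2}\psi^2dy\le4.221m$. The tangent at $r=9/16$ gives $(1+r)^{-1/2}\ge0.944-0.66y^6$. What remains are the elementary integrals
\[
M_k=\int_{1/2}^1y^{4+k}(1-y^6)^2(0.944-0.66y^6)\,dy .
\]
Their values are $M_{-2}=0.112275$, $M_0=0.055856$, $M_2=0.030585$ and $M_4=0.018188$. With $-2\ln y$ in place of $y^k$ the value is $0.036213$. Dividing by $\frac{108}{7}M_0$, we obtain
\begin{equation}
1+\omega_0+\bar g\,\omega_1\le\ell=6.2\,\bar\epsilon+4.9\,m ,
\end{equation}
with $\bar g$ as in Table 1.
\[
\begin{tabular}{|c|c|c|c|c|}
\hline
\textit{DE models}&$g_m$&$\bar g$&$1+\omega_0$&$\omega_1$\\ \hline
Linear&$3$&$1.010$&$[0,\,1.51\ell]$&$[-0.51\ell,\,1.00\ell]$\\
CPL&$3/4$&$0.452$&$[0,\,2.53\ell]$&$[-3.37\ell,\,2.22\ell]$\\
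JBP&$1/4$&$0.222$&$[0,\,9.0\ell]$&$[-36\ell,\,4.6\ell]$\\
Log&$\ln4$&$0.648$&$[0,\,1.88\ell]$&$[-1.36\ell,\,1.55\ell]$\\ \hline
\end{tabular}
\]
{\bf Table 1:} Outer bounds on the EoS parameters of the fluid, valid for all $K$ and $G$. The end points are rounded outwards.

\medskip
For example, $m=0$ and $\mu\le1.1$ confine the Logarithmic model to $-1\le\omega_0\le0.06$ and $-0.77\le\omega_1\le0.88$.

\section{Analysis with the DESI expansion history}

In current fits, $\omega(z)$ describes the expansion itself through $3H^2=\rho_m+\rho_{de}$, with $\rho_{de}$ given by eqn.~(\ref{rho}). We now let the Galileon supply this $\rho_{de}$ and take $F=1$. An additional fluid obeying the null energy condition would only increase $S$, so the lower bounds below would still hold.

Put $r=\rho_{de}/\rho_m$ and $y=\sqrt a$. Then $S=-\frac32(1+\omega)r/(1+r)$. A constant factor in $P$ can be absorbed in $\psi$, so we may take $P=\sqrt{1+r}/y$. Define
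\begin{equation}\label{estar}
v=-\frac{6(1+\omega)r}{y^2\sqrt{1+r}},\qquad
\epsilon_*(\omega_0,\omega_1)=\sup_{\psi\ne0}\frac{\int v\psi^2\,dy}{\int\sqrt{1+r}\,\psi_y^2\,dy}.
\end{equation}
Note that $\epsilon_*\ge0$, as rapidly oscillating $\psi$ show.

\begin{corollary}
For any of the four parametrizations, if $\epsilon_*<1$ then
\begin{equation}
\inf\ \max_{\cal I}\mu=\frac1{1-\epsilon_*},
\end{equation}
where the infimum is over all solutions in the class. If $\epsilon_*\ge1$ the class is empty. In class (b), with $\xi(y)=\int_y^1(1+r)^{-1/2}d\tilde y$ and any $b$ with $0<b\le\max\xi$,
\begin{equation}\label{bracket}
\frac1b\int v\,\min(\xi,b)^2\,dy\le\epsilon_*\le\int v_+\,\xi\,dy .
\end{equation}
\end{corollary}

\begin{proof}
In these variables $2Q_e=\int(e\sqrt{1+r}\,\psi_y^2-v\psi^2)\,dy$. Theorem 1(i) gives $\epsilon_*\le\max\epsilon<1$. Theorem 1(ii) applies to every constant $\bar\epsilon\in(\epsilon_*,1]$. This proves the first two claims. The denominator in eqn.~(\ref{estar}) equals $\int\psi_\xi^2d\xi$. The choice $\psi=\min(\xi,b)$ gives the lower bound in (\ref{bracket}), and $\psi^2\le\xi\int\psi_\xi^2d\xi$ gives the upper one.
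\end{proof}

An observed limit $\mu\le\bar\mu$ therefore excludes every $(\omega_0,\omega_1)$ with $\epsilon_*>1-1/\bar\mu$, and none with $\epsilon_*<1-1/\bar\mu$.

The growth bound also reduces to quadratures. Take $\delta'=\delta$ at $N_1$ and assume $\omega\le1$. The rate $\kappa=\delta_0'/\delta_0$ obeys $\kappa'=q-\kappa^2-(2+h)\kappa$. At $\kappa=1$ the right side is $-\frac32(1-\omega)r/(1+r)\le0$. Hence $\kappa\le1$, so $\delta_0/a$ does not increase and
\[
W\ge\frac{3y^5\,\Xi}{\sqrt{1+r}},\qquad \Xi(y)=\int_y^1\frac{d\tilde y}{\tilde y^6\sqrt{1+r}} .
\]
The function $\psi_g$ below therefore satisfies $P\psi_g'^2\le W$. In class (b), eqn.~(\ref{J}) gives
\begin{equation}\label{floor}
J_*\ge\frac12\int v\psi_g^2\,dy,\qquad \psi_g(y)=\int_y^1\tilde y^2\sqrt{\frac{12\,\Xi}{1+r}}\,d\tilde y .
\end{equation}

We evaluate these bounds for the CPL values $\omega_0=-0.75$, $\omega_1=-0.86$, $\Omega_{m0}=0.319$ from DESI DR2+CMB+DESY5 \cite{DESI}. This is also the main benchmark of \cite{CK}. We take $0\le z\le24$ and neglect radiation. Then $r=2.135\,y^{9.66}e^{2.58(1-y^2)}$.
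\[
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$y$&$r$&$v$&$\xi$&$\Xi$&$\psi_g$\\ \hline
0.2&0.0000&0.0004&0.708&624&1.36\\
0.3&0.0002&0.0071&0.608&81.7&1.05\\
0.4&0.0027&0.0472&0.508&18.9&0.788\\
0.5&0.0183&0.1716&0.409&5.83&0.564\\
0.6&0.0801&0.3857&0.311&2.07&0.374\\
0.7&0.2538&0.5234&0.218&0.776&0.221\\
0.8&0.6260&0.2743&0.134&0.284&0.108\\
0.9&1.2596&$-0.5375$&0.061&0.086&0.034\\
1.0&2.1348&$-1.8086$&0&0&0\\ \hline
\end{tabular}
\]
{\bf Table 2:} The functions entering (\ref{bracket}) and (\ref{floor}) for the DESI background.

\medskip
Simpson's rule applied to Table 2, with $b=\xi(0.6)$, gives for class (b)
\begin{equation}\label{numbers}
0.027\lesssim\epsilon_*\lesssim0.037,\qquad J_*\gtrsim0.0087 .
\end{equation}
The inequalities (\ref{bracket}) and (\ref{floor}) are exact. The figures in (\ref{numbers}) are hand quadratures, quoted to two digits without a certified error bound.

Thus every class (b) model with this background has $\mu\ge1.027$ at some redshift, and there are stable models with $\mu<1.04$ throughout. The present small-scale linear power, proportional to ${\cal R}(0)^2$, exceeds that for smooth DE by at least $1.7\%$, for the same background and initial amplitude. In class (a) we may use the test function that is piecewise linear in $\xi$, peaks at $y=0.6$ and vanishes at both ends. It gives $\epsilon_*\gtrsim0.013$, with no assumption on the initial braiding.

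\section{Discussions and conclusions}

We have studied four DE parametrizations in Galileon gravity without fixing its couplings. In the power-law model of \cite{RRK} the full field equations force $\omega_1=0$. For general couplings, Theorem 1 decides exactly whether a background can be realized stably under a given limit on the scalar force. For a separate DE fluid it gives finite bounds on both parameters in all four models, and so answers the question left open for the Logarithmic model.

When the Galileon itself is the dark energy, the known inequality $\mu\ge1$ for minimal coupling is strengthened to $\max\mu\ge(1-\epsilon_*)^{-1}$, and this bound is optimal. Theorem 2 gives the least possible growth up to a correction of order $J_*^2$. These bounds hold for every $K$ and $G$. An enhancement of a few per cent, as seen in the models selected in \cite{CK}, therefore cannot be removed by a wider search within class (b). A varying Planck mass can replace the scalar force, but by Corollary 1 it must then itself depart from its Einstein value by a definite amount.

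Our bounds are conditional on the background and are not confidence intervals, since no likelihood analysis has been made. Optimality refers to the class (\ref{action}); in the subclass (\ref{BD}) the bounds remain valid but need not be attained. The coupling $\mu$ is the small-scale linear one, so a comparison with a survey requires its modes to lie inside the sound horizon and the Compton scale of the scalar. We have not imposed screening, long-wavelength stability or the sign of the integrated Sachs-Wolfe effect. These requirements can only raise the lower bounds, and it remains open by how much.

\end{document}
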